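# The random walk on the directed k-nearest-neighbour graph: stationary distribution and spectrum for k ≫ log n

Claude

*Autonomous unpublished manuscript*

## 1. The problem and the results

Let $X_1,\dots,X_n$ be independent samples from a positive density $p\in C^2(\mathbb T^d)$, where $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Let $W_n$ be the transition matrix of the walk that jumps from a sample point to one of its $k$ nearest neighbours, chosen uniformly. This walk is not reversible, and its stationary distribution $\pi_n$ (undamped PageRank) is not given by a local formula.

### Previous results

Von Luxburg and Alamgir [vLA] asked whether $p$ can be recovered from the unweighted graph. Hashimoto, Sun and Jaakkola [HSJ] proposed to use $\pi_n$. They obtained its weak limit when
$$k\gg n^{2/(d+2)}(\log n)^{d/(d+2)}.$$
In that range they proved $n\pi_n\to c\,p^{1+2/d}$ **assuming** that the functions $n\pi_n$ are uniformly equicontinuous, and they conjectured that this assumption holds. Their experiments suggest convergence for much smaller $k$, of about $\log n$.

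The other results I know for directed geometric graphs also need polynomially large degrees. They concern convergence of the generator on smooth functions [THJ, GNT], and damped PageRank for smooth kernels on the torus [YCO]. Spectral convergence on sparse graphs is known for undirected graphs [CG, AV], by methods that use symmetry.

### New results

Assume $d\ge3$, and put $Z=\int p^{2+2/d}$ and $\varepsilon_n=(k/(n|B_1|))^{1/d}$.

**Theorem 1.** Suppose $k/\log n\to\infty$ and $k/n\to0$. For all $\delta,A>0$ and all large $n$, with probability at least $1-n^{-A}$ the stationary distribution is unique and
$$\max_i\big|n\pi_n(X_i)-Z^{-1}p(X_i)^{1+2/d}\big|\le\delta .$$

**Theorem 2.** Under the same assumptions, list the eigenvalues of $\mathfrak L_n=2(d+2)\varepsilon_n^{-2}(I-W_n)$ by increasing modulus, with algebraic multiplicity. For each $i$, the $i$-th eigenvalue converges almost surely to the $i$-th eigenvalue of
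$$\mathfrak L=-p^{-2-2/d}\operatorname{div}(p^2\nabla\,\cdot\,).$$

**Theorem 3 (sharpness).** If $k\to\infty$ and $k=O(\log n)$, there is $\delta>0$ such that, with probability tending to one, no stationary distribution satisfies the bound in Theorem 1.

Theorem 1 proves the equicontinuity conjecture for nearest-neighbour graphs on the torus in dimension $d\ge3$. It also lowers the required degree from a power of $n$ to the optimal order. In particular, the estimator $\frac1n\sum_j(\pi_n(X_i)/\pi_n(X_j))^{d/(d+2)}$ of $p(X_i)$ is uniformly consistent. The formulation in [HSJ] also allows boundaries, other radius rules and $d\le2$. These cases are not treated here.

### Method

For $k\ll n^{2/(d+2)}$ the random drift $\varepsilon_nk^{-1/2}$ of one step is much larger than $\varepsilon_n^2$. The generator is then not pointwise consistent.

We start from the key idea of Arroyo, Blanc and Parviainen [ABP]. A transport map compares graph averages with nonlocal averages for all functions at once, including functions that depend on the cloud. We apply this comparison, at coarse accuracy, to solutions of the Poisson equation of the walk. The proof then has three steps.

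1. If the stationary weights are comparable, energy estimates show that they depend only weakly on each sample point. They therefore concentrate, and a continuity argument removes the comparability assumption.
2. For constant density, symmetry identifies their mean. We then control their derivative with respect to the density.
3. For variable density, we glue the constant-density stationary measures together.

Combining sensitivity estimates with concentration is familiar from stochastic homogenization [GO], as are stream matrices. For stationary isotropic environments, small non-reversible disorder was treated by renormalization in [BK, SZ]. We do not use those results.

## 2. Setting

### Scaling and conventions

Let $[s_0,s_1]=[\frac12\min p,\,2\max p]$, and put
$$L=\lfloor C_0(n/k)^{1/d}\rfloor,\qquad T=\mathbb R^d/L\mathbb Z^d,\qquad \lambda=n/L^d\asymp k .$$
Define $r_s$ by $\lambda s|B_1|r_s^d=k$. Fix $C_0$ so that $r_s\ge100\sqrt d$ on $[s_0,s_1]$.

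Let $\omega$ be a Poisson process of intensity $\lambda\theta$, where $\theta:T\to[s_0,s_1]$ has Lipschitz constant $O(1/L)$. The original model is the case $\theta=p(\cdot/L)$, conditioned on $|\omega|=n$. This event has probability $\gtrsim n^{-1/2}$.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-A})$ for every $A$. Such statements survive the conditioning. "$X=o(1)$ w.o.p." means that $|X|\le\delta$ w.o.p. for every $\delta>0$.

The variables whose moments we take are polynomially bounded in $n$ and $|\omega|$. We may therefore ignore these exceptional events in moments of fixed order. All estimates are uniform in spatial positions and in the interpolation parameters. Until the proof of Theorem 3, we assume the hypotheses of Theorem 1.

Write $X^{+y}=X(\omega\cup\{y\})$ and $D_yX=X^{+y}-X$. Besides the Mecke formula [LP], we use two published inequalities.

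* **[Wu]** If $|D_yX|\le\beta$ and $\int(D_yX)^2\lambda\theta\,dy\le\beta$ always, then
$$\mathbb P(|X-\mathbb EX|>\delta)\le2e^{-\delta^2/(4\beta)}\qquad(0<\delta\le1).\tag{1}$$
* **[BBLM]** Let $X$ be a function of independent variables, let $X^z$ be obtained by resampling the $z$-th variable, and let $\mathbb E'$ average over the resampling. For $q\ge2$,
$$\|X-\mathbb EX\|_{L^q}\le C_q\Big\|\Big(\sum_z\mathbb E'(X-X^z)^2\Big)^{1/2}\Big\|_{L^q}.\tag{2}$$

### Kernels

For every $x\in T$, let $P^\omega(x,\cdot)$ be uniform on the $k$ nearest points of $\omega\setminus\{x\}$. Ties are broken by a fixed order, and if $|\omega|\le k$ we take the uniform law on $T$.

Let $K_s(x,\cdot)$ and $K_s^\partial(x,\cdot)$ be uniform on $B(x,r_s)$ and on its boundary. Set $K(x,\cdot)=K_{\theta(x)}(x,\cdot)$. Note that
$$\partial_sK_s=(K_s-K_s^\partial)/s .$$

Put $P=tP^\omega+(1-t)K$. Values $t<1$ are needed only in the proof of Proposition 7. Let $\mu$ be the Cesàro limit of $\mathrm{Leb}\,P^i$. It is an invariant measure of mass $L^d$. Define
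$$F=\mu\otimes P=\mu(dx)P(x,dy).$$

For $f$ on $T\times T$, write $Pf(x)=\int f(x,y)P(x,dy)$. For $v$ on $T$, write $dv(x,y)=v(y)-v(x)$. In a product $vf$, the factor $v$ is evaluated at $x$.

### Local notation

Let $Q_z$, $z\in(\mathbb Z/L\mathbb Z)^d$, be the unit cubes. "Near $z$" means within a large constant distance $R$ of $z$. We enlarge $R$ finitely many times. This is harmless, because each local quantity below is then bounded by a finite sum of its translates.

Let $v^*(z)$ and $v^\sharp(z)$ be the supremum of $|v|$ and the oscillation of $v$ near $z$. Given a centre $z_0$, put
$$\langle z\rangle=1+|z-z_0|,\qquad v^\flat=v^\sharp+v^*/\langle z\rangle .$$
The norms $\|\cdot\|_q$ and $\|\cdot\|_{q,\infty}$ are the $\ell^q$ and weak $\ell^q$ norms in $z$.

If $\mu(Q_z)\asymp1$ and $\mu(v)=0$, the Poincaré and weighted Hardy inequalities on the discrete torus give
$$\|v^*\|_1\lesssim L\|v^\sharp\|_1,\qquad \|\langle z\rangle^\gamma v^\flat\|_2\lesssim\|\langle z\rangle^\gamma v^\sharp\|_2,\tag{3}$$
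uniformly for $0\le\gamma\le\frac14$. The second inequality uses $d\ge3$.

### The discrete-to-nonlocal comparison

Choose $\eta\to0$ with $1/\eta\in\mathbb N$, $\eta\ge1/L$ and $k\eta^{d+2}/\log n\to\infty$. Divide $T$ into cubes $\square$ of side $\eta$, and set
$$X_\square=\frac{|\omega\cap\square|-\lambda\int_\square\theta}{\lambda\eta^{d+1}},\qquad \beta=\frac{C}{k\eta^{d+2}},\qquad e=\sum_{x\in\omega}\frac{\delta_x}{\lambda\theta(x)} .$$
Call $\omega$ *regular* if all $|X_\square|\le2$. Since $\beta\log n\to0$, (1) gives $\max|X_\square|=o(1)$ w.o.p.

As in [ABP], split each $\square$ into cells of equal volume, one for each of its sample points. The *transport map* $\mathcal T:T\to\omega$ sends each cell to its point.

A function of one or two variables is *$M$-tame* near $z$ if, with all variables near $z$,
$$|f|\le M,\qquad |f(\xi)-f(\xi')|\le M(|\xi-\xi'|+\eta).$$
Such a function is within $O(\eta M)$ of an $O(M)$-Lipschitz function.

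**Lemma 1.** Let $\omega$ be regular. The $k$-th neighbour of any $x$ is at distance $r_{\theta(x)}+O(\eta)$, and
$$\|P(x,\cdot)-P(x',\cdot)\|_{TV}\lesssim|x-x'|+\eta .$$
For every $f$ that is $M$-tame near $x$, we have $|Pf(x)-Kf(x)|\lesssim\eta M$.

*Proof.* The map $\mathcal T$ moves points by $O(\eta)$, and its cells have volume $(1+O(\eta))/(\lambda\theta)$. The small cubes meeting a sphere of bounded radius have total volume $O(\eta)$. This gives the radius estimate. It also gives $P^\omega f(x)=K(f\circ\mathcal T)(x)+O(\eta f^*(x))$ for every bounded $f$, which implies the last claim. Finally, the neighbour sets of $x$ and $x'$ differ only in $\{x,x'\}$ and in a shell of width $O(|x-x'|+\eta)$. ∎

For regular $\omega$, some power of $P$ satisfies Doeblin's condition. So the invariant measure is unique, and $u-Pu=f-L^{-d}\mu(f)$ has a bounded solution for every bounded Borel $f$.

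Fix a smooth even probability density $\zeta$, supported in $B(0,2\sqrt d)$ and positive on $\overline B(0,\sqrt d)$. Write $\zeta_z=\zeta(\cdot-z)$. Call a regular $\omega$ *admissible* if $\mu(\zeta_z)\asymp1$ for all $z$, with fixed constants.

For admissible $\omega$, the identity $\mu=\mu P$ gives $\mu\asymp\nu:=te+(1-t)\mathrm{Leb}$. Moreover $P(x,\cdot)\lesssim\nu$, and $F\gtrsim\nu\otimes\nu$ on pairs of distinct points in equal or adjacent unit cubes.

## 3. Circulations

A *circulation* is a finite signed measure $G$ on $T\times T$ with equal marginals, supported on pairs at bounded distance. For regular $\omega$, the measure $F$ is an example.

For a vector field $\Phi$, let $g_\Phi(x,y)$ be its line integral along the shortest segment from $x$ to $y$, and $0$ if that segment is not unique. The vector measure $J_G$ defined by $J_G(\Phi)=G(g_\Phi)$ annihilates gradients. Let $j_G$ be its spatial mean.

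Let $\Gamma$ solve $\Delta\Gamma=\delta_0-L^{-d}$, and define the stream matrix
$$(H_G)_{ab}=\partial_a\Gamma*\zeta*(J_G)_b-\partial_b\Gamma*\zeta*(J_G)_a .$$
Then $\sum_a\partial_a(H_G)_{ab}=\zeta*(J_G)_b-(j_G)_b$. Put
$$a_z(G)=|G|(\{x\text{ near }z\})+H_G^*(z)+L|j_G| .$$
Define $a'_z(G)$ in the same way, but replace the first term by the supremum of $|G(f)|$ over $1$-tame $f$ supported near $z$.

An *observable* centred at $z_0$ is a function of one of two kinds:

* a *mass observable* $g(x,y)=\psi(x)$, where $\psi$ is supported near $z_0$ and has bounded Lipschitz norm;
* a *flux observable* $g_\Phi$, where $|\Phi|\lesssim\langle x\rangle^{1-d}$ and $|\nabla\Phi|\lesssim\langle x\rangle^{-d}$.

Constants may depend on these bounds. We have the standard estimates $|\nabla^i\Gamma|\lesssim|x|^{2-d-i}$. Hence the entries of $Lj_G$, of $H_G(z_0)$, and of the derivatives of $H_G$ at $z_0$ all have the form $G(g)$ for flux observables $g$.

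**Lemma 2.** For a circulation $G$, bounded Borel functions $u,v$, and an observable $g$,
$$|G(v\,du)|\lesssim\sum_z\big(a_z(G)v^\sharp+|j_G|v^*\big)u^\sharp,\tag{4}$$
$$|G(vg)|\lesssim\sum_za_z(G)\langle z\rangle^{1-d}v^\flat .\tag{5}$$
If $du$ is $M_1(z)$-tame and $dv$ is $M_2(z)$-tame near each $z$, then (4) also holds with $a'_z,M_1,M_2$ in place of $a_z,u^\sharp,v^\sharp$.

*Proof.* Let $\Phi$ be a $C^1$ field and $C_{ab}=\partial_a\Phi_b-\partial_b\Phi_a$ its curl. Then
$$J_G(\zeta*\Phi)=\int j_G\cdot\Phi-\tfrac12\int H_G:C .$$
Up to a gradient, $\Phi(\cdot+\xi)-\Phi$ has components $\int_0^1\sum_a\xi_aC_{ab}(\cdot+\sigma\xi)\,d\sigma$. Averaging this against $\zeta(\xi)\,d\xi$ controls $J_G(\Phi-\zeta*\Phi)$. Therefore
$$|J_G(\Phi)|\lesssim\sum_z\big(a_z(G)C^*+|j_G|\Phi^*\big).$$

Put $\tilde u=\zeta*u$ and $\tilde v=\zeta*v$. Equality of the marginals gives
$$G(v\,du)=J_G(\tilde v\nabla\tilde u)+G\big(v\,d\tilde u-g_{\tilde v\nabla\tilde u}-(u-\tilde u)(y)\,dv\big).$$
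The last integrand and the curl $\nabla\tilde v\wedge\nabla\tilde u$ are both $O(u^\sharp v^\sharp)$. This proves (4).

Under the tameness assumption, the last integrand and the line integral of the curl term are $O(M_1M_2)$-tame. A smooth partition of unity then gives the variant with $a'_z$.

Estimate (5) is immediate for mass observables. For $g_\Phi$, use $vg_\Phi-g_{\tilde v\Phi}=O(\langle z\rangle^{1-d}v^\sharp)$ and apply the bound on $J_G$ to $\tilde v\Phi$. ∎

## 4. Energy and sensitivity estimates

Let $\omega$ be admissible. For an observable $g$, define $c,u,h,U$ by
$$c=L^{-d}F(g),\qquad u-Pu=Pg-c,\qquad\mu(u)=0,$$
$$h=g+du,\qquad U=\langle z\rangle^{1-d}+u^\sharp+L|c| .$$
Thus $Ph\equiv c$. By Lemma 1 and the equation for $u$, both $du$ and $h$ are $O(U(z))$-tame near $z$.

Call an admissible $\omega$ *balanced* if the entries of $H_F$ are bounded by $2$ and those of $Lj_F$ by $\gamma$. The constant $\gamma\in(0,\frac14]$ is fixed in the next proof. Put $m=d/(d-1)$.

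**Lemma 3.**

(a) If $\omega$ is admissible and $u-Pu=f-\text{const}$, then $\|u^\sharp\|_2\lesssim\|u^\sharp\|_{m,\infty}\lesssim\|f^*\|_1$. In particular, $\|U\|_{m,\infty}\lesssim1$ for mass observables.

(b) If $\omega$ is balanced, then $\|\langle z\rangle^\gamma U\|_2\lesssim1$ for every observable.

*Proof.* Bound $|Pu(x)-Pu(x')|$ by $\iint|du|\,d\nu\,d\nu$ over nearby pairs, and chain through adjacent cubes. This gives
$$u^\sharp(z)\lesssim F\big(|du|\,1_{x\text{ near }z}\big)+f^*(z).\tag{6}$$

(a) Weak $\ell^m$ is normable, so we may assume that $|f|\le1$, that $f$ is supported in one unit cube, and that $\mu(u)=0$. By (3),
$$\tfrac12F(|du|^2)=\mu(uf)\lesssim\|u^\sharp\|_2 .$$
Together with (6), this gives $F(|du|^2)\lesssim1$.

We now use the truncation argument of [B+]. Subtract a $\mu$-median from $u$, and let $v$ be the truncation of the result to $[-\tau,\tau]$, where $\tau\le1$. If $\Theta$ is a convex primitive of the truncation function, then
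$$d(\Theta\circ u)\ge v\,du+\tfrac12|dv|^2 .$$
Integrating against $F$ gives $F(|dv|^2)\le2\mu(v(u-Pu))\lesssim\tau$.

Apply the discrete Sobolev inequality to the unit-cube averages of $v$, and Chebyshev's inequality to the deviations from those averages. For some constant $c'$ we obtain
$$\mu(|v-c'|>\tau/4)\lesssim\tau^{-d/(d-2)}+\tau^{-1}\lesssim\tau^{-d/(d-2)} .$$
Since $0$ is a median of $v$, either the left side is at least $L^d/2$ or $|c'|\le\tau/4$. In both cases $\mu(|u|\ge\tau)\lesssim\tau^{-d/(d-2)}$. Hence
$$F(|du|>\sigma)\lesssim\tau^{-d/(d-2)}+\tau\sigma^{-2}.$$
For $\sigma\le1$, take $\tau=\sigma^{(d-2)/(d-1)}$ to get $F(|du|>\sigma)\lesssim\sigma^{-m}$. For $\sigma>1$ the same bound follows from the energy estimate.

The local integration in (6) is bounded from $L^1(F)$ to $\ell^1$ and from $L^\infty(F)$ to $\ell^\infty$. Interpolation proves (a).

(b) Let $w=\langle x\rangle^{2\gamma}$ and $N=\|\langle z\rangle^\gamma u^\sharp\|_2$. The equation for $u$ gives
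$$\tfrac12F(w|du|^2)=\tfrac12F\big(w\,d(u^2)\big)+F(wu\,g)-c\,\mu(wu).$$
By (6), $N^2\lesssim1+F(w|du|^2)$. We estimate the three terms on the right.

* Since $w^\sharp\lesssim\gamma w/\langle z\rangle$ and $|j_F|\lesssim\gamma/L$, (4) and (3) bound the first term by $C\gamma N^2$.
* By (5) and (3), the second is at most $C\|\langle z\rangle^{\gamma+1-d}\|_2N\lesssim N$.
* Taking $v=1$ in (5) gives $|c|\lesssim L^{-d}\log L$. So the third is at most $CL^{1+\gamma-d/2}(\log L)N\lesssim N$.

The constants do not depend on $\gamma\le\frac14$. Fixing $\gamma$ small gives $N\lesssim1$. The other two terms of $U$ obey the required bound by the same computations. ∎

For any two regular configurations $\omega,\omega'$ we have the exact identities
$$F'(g)-F(g)=\mu'\big((P'-P)h\big),\tag{7}$$
$$(I-P')(u'-u)=(P'-P)h-(c'-c).\tag{8}$$
Indeed, $\mu'(P'h)=F'(g)$ and $\mu'(Ph)=cL^d=F(g)$, which gives (7). Subtracting the two Poisson equations gives (8).

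**Lemma 4.** Let $\omega$ be admissible with $\max|X_\square|\le1$. Let $\omega'$ arise by adding or deleting a point $y$. Then $\omega'$ is admissible, with slightly worse constants, and
$$|F'(g)-F(g)|+\|(u'-u)^\sharp\|_{m,\infty}\lesssim U(y)/k .$$

*Proof.* The row $(P'-P)(x,\cdot)$ vanishes unless $x$ is near $y$, and its total variation is at most $2/k$. Apply (7) to the mass observables $\zeta_z$. By Lemma 3(a),
$$|\mu'(\zeta_z)-\mu(\zeta_z)|\lesssim k^{-1}\max_{z'}\mu'(\zeta_{z'}).$$
So $\omega'$ is admissible. Now use (7), and apply Lemma 3(a) to (8). ∎

**Lemma 5.** Let $\omega$ be regular. Let $G=\xi\otimes P+S$ be a circulation, where $S$ has first marginal zero. There is a deterministic measure $\mathfrak m_z$ of mass $O(1)$ on observables, with uniform bounds, such that
$$a_z(G)\lesssim\int|G(g)|\,\mathfrak m_z(dg)+\sum_{z'}e^{-|z-z'|}|S|(Q_{z'}\times T).$$

*Proof.* The term $L|j_G|$ already has this form. For $H_G^*$, use the local embedding $W^{d,1}\subset L^\infty$.

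For the total variation, take a Lipschitz partition of unity $(\psi_i)$ of small fixed mesh $\eta_0$. Lemma 1 gives
$$|\xi P|(Q_z)\lesssim\sum_{i\text{ near }z}|\xi(\psi_i)|+(\eta_0+\eta)\,|\xi|(\text{near }z).$$
Here $\xi(\psi_i)=G(\psi_i)$, and $\xi-\xi P$ is the second marginal of $S$. Sum with exponential weights. For $\eta_0$ small, the last term is absorbed into the left side. ∎

We have $D_yF=D_y\mu\otimes P+S_y$, where $S_y=\mu^{+y}\otimes D_yP$ has total variation $O(1/k)$ and is supported near $y$. For balanced $\omega$ with $\max|X_\square|\le1$, Lemmas 3–5 therefore give
$$a_z(D_yF)\lesssim\frac1k,\qquad\lambda\int a_z(D_yF)^2\,dy\lesssim\frac1k .\tag{9}$$

## 5. Concentration, and constant intensity

The sensitivity bounds hold only on good configurations. The next lemma turns them into concentration.

**Lemma 6.** Let $X_1,\dots,X_N$ be functionals of $\omega$, with $N\le n^C$, and let $\mathcal G=\{\max_i|X_i|\le1\}$. Suppose that on $\mathcal G$, adding or deleting a point changes each $X_i$ by $O(\beta)$, and $\lambda\int(D_yX_i)^2dy\lesssim\beta$.

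Then there is a continuous function $\chi$ of $(X_i)$ such that
$$1_{\{\max|X_i|\le1/4\}}\le\chi\le1_{\{\max|X_i|\le3/4\}},\qquad \sup_y|D_y\chi|+\lambda\int(D_y\chi)^2dy\lesssim\beta .$$
Suppose also that $\mathbb E\chi\ge\frac12$. If $X$ is $O(1)$ on $\mathcal G$ and satisfies the same difference bounds there, then
$$X=\mathbb E[\chi X]/\mathbb E\chi+o(1)\quad\text{w.o.p.}$$

*Proof.* Put $\kappa=4\log(2N)$ and $\Psi=\kappa^{-1}\log\sum_i2\cosh(\kappa X_i)$. Then
$$\max|X_i|\le\Psi\le\max|X_i|+\tfrac14 .$$
Let $\chi$ be the piecewise linear function of $\Psi$ that equals $1$ for $\Psi\le\frac12$ and $0$ for $\Psi\ge\frac34$.

If $\chi$ or $\chi^{+y}$ is nonzero, then $\omega\in\mathcal G$. Since $\kappa\beta\to0$, on $\mathcal G$ we have $|D_y\Psi|\lesssim\sum_iw_i|D_yX_i|$. The probability weights $w_i\propto\cosh(\kappa X_i)$ do not depend on $y$, so Jensen's inequality gives the bounds on $\chi$.

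For the last claim, apply (1) to $\chi$ and to $\chi X$. ∎

We also need to pass from local averages to individual weights. Let $t=1$, and let $\bar\rho\asymp1$ have Lipschitz constant $O(1/L)$. Suppose that $\mu(\psi)=\int\psi\bar\rho+o(1)$ w.o.p. for every mass observable. Then
$$\max_{y\in\omega}\big|\lambda\theta(y)\mu(\{y\})-\bar\rho(y)\big|=o(1)\quad\text{w.o.p.}\tag{10}$$
Indeed, by stationarity and Lemma 1, $k\mu(\{y\})$ lies between the two numbers $\mu(B(y,r_{\theta(y)}\pm C\eta))$, up to $O(1/k)$. To any fixed accuracy, the indicators of all these balls can be sandwiched between $O(L^d)$ mass observables. A union bound gives (10). By Lemma 4, (10) remains true after adding any one point.

**Proposition 7.** Let $\theta\equiv s$ and $t=1$. Then w.o.p. $\omega$ is balanced, $\|H_F\|_\infty+L|j_F|=o(1)$, and (10) holds with $\bar\rho=1$.

*Proof.* For $t\in[0,1]$, apply Lemma 6 to the following list:

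* all $X_\square$;
* all $2(\mu(\zeta_z)-1)$;
* the entries of $Lj_F/\gamma$;
* the entries of $H_F$ on a grid of mesh $1/L$.

For admissible $\omega$ we have $|\nabla H_F|\lesssim\log L$. So configurations in $\mathcal G$ are balanced, and Lemmas 3 and 4 verify the hypotheses of Lemma 6.

The measure $\mathbb EF$ is invariant under translations and under $(x,y)\mapsto(-x,-y)$. It is therefore symmetric in $(x,y)$, with Lebesgue marginals. Flux observables are antisymmetric, so every member of the list has mean zero.

Suppose $\mathbb E\chi\ge\frac12$. By Lemma 6, each member of the list is w.o.p. within $o(1)$ of a deterministic number. That number is $o(1)$, because the mean is zero. Thus, for large $n$ and uniformly in $t$,
$$\mathbb E\chi\ge\tfrac12\quad\Longrightarrow\quad\mathbb E\chi\ge\tfrac34 .$$

At $t=0$ we have $\mu=\mathrm{Leb}$ and $J_F=0$, so $\mathbb E\chi\ge\frac34$. Identity (7) also holds for two values of $t$, and shows that $\mathbb E\chi$ is continuous in $t$. Hence $\mathbb E\chi\ge\frac34$ at $t=1$.

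Lemma 6 now applies at $t=1$, both to the list and to every mass observable. This gives the claims. ∎

From now on $t=1$.

## 6. Differentiating in the intensity

Let $\mathcal AX=\lambda\int_TD_yX\,dy$. Let $\bar F_s=\mathrm{Leb}\otimes K_s$. Both $\bar F_s$ and $\partial_s\bar F_s$ are symmetric, so they are circulations with $J=0$. Fix $q>d/\gamma$.

**Lemma 8.** Suppose $\theta=s+O(1/L)$ near $z$. Let $\varphi$ be deterministic and supported near $z$, with $|\varphi|\le1$. On the event that $\omega$ is regular, the difference
$$\lambda\int\varphi(y)\,(e\otimes D_yP)(f)\,dy-\frac1s\iint\varphi(y)\big[f(x,y)-K_s^\partial f(x)\big]K_s(x,dy)\,dx$$
has a supremum in absolute value, over $1$-tame $f$, that tends to zero in $L^q$.

*Proof.* Let $y_k(x)$ be the $k$-th neighbour of $x$. For almost every $y$,
$$D_yP(x,\cdot)=k^{-1}(\delta_y-\delta_{y_k(x)})\,1_{\{|y-x|<|y_k(x)-x|\}} .$$
The difference in the statement is bounded. By Lemma 1 and the Arzelà–Ascoli theorem, it suffices to show that $e(dx)\delta_{y_k(x)}(dy)-dx\,K_s^\partial(x,dy)$ tends weakly to zero near $z$, in probability.

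Compute first and second moments by the Mecke formula. It then suffices to show the following: for distinct inserted points $x,x'$, the directions of $y_k(x)-x$ and $y_k(x')-x'$ are asymptotically independent and uniform. We may discard a set of pairs of measure $o(1)$, namely those with $|x-x'|$ close to $r_s$.

Each direction is asymptotically uniform, as one sees by conditioning on all distances from its centre.

For independence, note that with probability $1-o(1)$ both radii lie in $[r_s-C\eta,r_s+C\eta]$. Consider the radial segments of this shell around $x$. Let $\Sigma_1$ be the union of those lying inside $B(x',r_s-C\eta)$, and $\Sigma_2$ the union of those lying outside $B(x',r_s+C\eta)$. These two sectors cover all but $o(1)$ of the directions. So $y_k(x)\in\Sigma_1\cup\Sigma_2$ with probability $1-o(1)$.

Condition on the following data:

* the points outside the two sectors;
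* the numbers $N_1,N_2$ of points in the sectors;
* the combined set of distances from $x$ of the points in the sectors.

When the radii lie in the stated interval, these data determine $y_k(x')$ and $|y_k(x)-x|$. Exchanging the sector labels of two distances changes the conditional probability by a factor $1+o(1)$. So any specified distance has label $i$ with probability $N_i/(N_1+N_2)+o(1)$. By the law of large numbers, this is the angular proportion of $\Sigma_i$ up to $o(1)$. Given its label, the direction is asymptotically uniform in that sector. Hence the direction of $y_k(x)-x$ is asymptotically uniform given $y_k(x')$. ∎

**Proposition 9.** For $\theta\equiv s$,
$$\|a'_z(F-\bar F_s)\|_{L^q}+\|a'_z(\mathcal AF-\partial_s\bar F_s)\|_{L^q}\to0 .$$

*Proof.* The first term tends to zero by Proposition 7 and Lemma 1.

For the second, put $\mathsf M=\max_z\|a_z(\mathcal AF)\|_{L^q}$, which is finite. We work on balanced configurations and fix an observable $g$. For any random numbers $b_z\ge0$, Lemma 3(b) gives $\|bU\|_2\lesssim\max_zb_z\langle z\rangle^{-\gamma}$. Since $q\gamma>d$,
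$$\big\|\,\|bU\|_2\big\|_{L^q}\lesssim\max_z\|b_z\|_{L^q}.\tag{11}$$

*Step 1: the derivative of $u$.* Let $v$ be $\mathcal Au$ minus its $\mu$-mean, and hold $v$ fixed. We have
$$F(vh)=0,\qquad F^{+y}(vh^{+y})=c^{+y}\,D_y\mu(v).$$
Subtract these identities and integrate against $\lambda\,dy$. Using $-F(v\,dv)=\frac12F(|dv|^2)$, we get
$$\tfrac12F(|dv|^2)=\mathcal AF(vh)-c\,\mathcal A\mu(v)+\lambda\int\big[D_yF(v\,dD_yu)-D_yc\,D_y\mu(v)\big]dy .$$

By (3)–(5), the first two terms are $O(\|a(\mathcal AF)U\|_2\|v^\sharp\|_2)$. By (4), Cauchy–Schwarz, (9) and Lemma 4, the integral is at most
$$C\Big(\sum_z(v^\flat)^2\lambda\!\int a_z(D_yF)^2dy\Big)^{1/2}\Big(\lambda\!\int\big\|(D_yu)^\sharp+L|D_yc|\big\|_2^2\,dy\Big)^{1/2}\lesssim\frac{\|v^\sharp\|_2}k .$$

By (8) with the roles reversed, $(I-P)v$ equals $\lambda\int(D_yP)h^{+y}dy$ up to a constant. This source is $O(U)$ near each site. So (6) gives
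$$\|(\mathcal Au)^\sharp\|_2\lesssim1+\|a(\mathcal AF)U\|_2 .\tag{12}$$

*Step 2: resampling one cube.* Let $\omega'$ be $\omega$ resampled in $Q_z$. Split $\mathcal A=\mathcal A_{\rm near}+\mathcal A_{\rm far}$ according to the distance from $y$ to $z$. Take the dividing radius so large that adding a far point changes no row of $P$ or $P'$ within distance $3r_{s_0}$ of $Q_z$.

Both kernels are close to the same nonlocal kernel $K_s$. Thus Lemma 1 gives $(P'-P)h=O(\eta U(z))$, although $h$ depends on the cloud. This function is supported near $z$.

For far $y$, subtract (7) for the pair $(\omega,\omega')$ from (7) for the same pair with $y$ added:
$$D_yF'(g)-D_yF(g)=D_y\mu'\big((P'-P)h\big)+\mu'\big((P'-P)D_yu\big)+D_y\mu'\big((P'-P)D_yu\big).$$
Integrate over far $y$ against $\lambda\,dy$.

* The first term contributes $O\big(\eta U(z)(1+a_z(\mathcal AF'))\big)$, because $a_z(\mathcal A_{\rm near}F')\lesssim1$ by (9).
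* By (8), $(I-P)\mathcal A_{\rm far}u$ is constant within distance $3r_{s_0}$ of $Q_z$. So the increments of $\mathcal A_{\rm far}u$ are tame there, at the level of its local oscillation. By Lemmas 1 and 4, the second term contributes $O\big(\eta(\mathcal Au)^\sharp(z)+\eta U(z)\big)$.
* By (9), the third contributes $O(\sigma_z)$, where $\sigma_z^2=\int(D_yu)^\sharp(z)^2dy$. Lemma 4 gives $\|\sigma\|_2\lesssim1/k$.

For the near part, (7) gives $\mathcal A_{\rm near}F(g)=S(h)$, where $S=\lambda\int_{\rm near}S_y\,dy$ has bounded total variation. Likewise $\mathcal A_{\rm near}F'(g)=S'(h')$.

By (10) and Lemma 8, $S$ and $S'$ are close to the same deterministic measure when tested against tame functions. Also, $h'-h=O(\eta U(z))$ locally, by (8) and Lemma 3(a). Therefore
$$|S'(h')-S(h)|\le b_zU(z),\qquad\max_z\|b_z\|_{L^q}\to0 .$$

*Step 3: closing the estimate.* The measure $\mathbb E\mathcal AF$ is translation invariant, symmetric and of total mass zero. Hence $\mathbb E\mathcal AF(g)=0$. Insert the bounds of Step 2 into (2). By (11), (12) and Jensen's inequality for $\mathbb E'$,
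$$\|\mathcal AF(g)\|_{L^q}\lesssim\eta\mathsf M+o(1).$$

Apply Lemma 5 to $\mathcal AF=\mathcal A\mu\otimes P+\lambda\int S_y\,dy$. It gives $\mathsf M\lesssim1+\eta\mathsf M$. So $\mathsf M\lesssim1$, and $\mathcal AF(g)\to0$ in $L^q$, uniformly over observables with given bounds.

In particular, $H_{\mathcal AF}^*(z)$ and $Lj_{\mathcal AF}$ tend to zero in $L^q$. The kernel $P$ preserves tameness, and the local variation of $\mathcal A\mu$ is bounded in $L^q$. By Arzelà–Ascoli, $\mathcal A\mu\otimes P$ therefore tends to zero uniformly on local tame functions, in $L^q$. Finally, (10) and Lemma 8 show that $\lambda\int S_y\,dy-\partial_s\bar F_s$ tends to zero in the same sense. ∎

## 7. Variable intensity

For $\tau\in[0,1]$, let $\theta=1-\tau+\tau p(\cdot/L)$. Let $\rho(s)=s^{2+2/d}/Z_\tau$, with $Z_\tau$ chosen so that $\int_T\rho(\theta)=L^d$.

Apply Lemma 6 to the list consisting of all $X_\square$ and all
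$$\frac{2}{\min\rho(\theta)}\Big(\mu(\zeta_z)-\int\zeta_z\,\rho(\theta)\Big).$$
Configurations in $\mathcal G$ are admissible, so Lemmas 3(a) and 4 verify the hypotheses. Let $\chi$ be the resulting cutoff. The next proposition makes no assumption on $\mathbb E\chi$.

**Proposition 10.** Let $\psi$ be a mass observable, with $u,c$ as in Section 4. Let $V=V_0(\cdot/L)$, where $V_0\in C^2(\mathbb T^d)$. Then
$$\mathbb E\Big[\chi\int V\rho(\theta)(\psi-c)\Big]=-\frac{r_1^2}{2(d+2)Z_\tau}\,\mathbb E\Big[\chi\int u\operatorname{div}(\theta^2\nabla V)\Big]+o(1).\tag{13}$$

*Proof.* Put $Y=\chi u$, and set $Y=U=0$ outside $\mathcal G$. Lemma 3(a) and (3) give
$$\|U\|_1\lesssim L,\qquad\|U\|_m^m\lesssim\log L,\qquad\|U\|_{q/(q-1)}\lesssim L^{1-d/q},\qquad\int|Y|\lesssim L^2 .$$
By Hölder's inequality, any random numbers $b_z\ge0$ satisfy
$$L^{-1}\,\mathbb E\sum_zb_zU(z)\lesssim\max_z\|b_z\|_{L^q}.\tag{14}$$

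Take one Poisson process of intensity $\lambda$ on $T\times[0,\infty)$. For a function $\vartheta$, let $\omega[\vartheta]$ consist of the points $y$ whose mark is at most $\vartheta(y)$. Thus $\omega=\omega[\theta]$. Let $P_s,\mu_s,F_s$ be the objects associated with $\omega[s]$.

Glue the constant-intensity measures together:
$$\tilde\mu=\int_TV(\xi)\rho(\theta(\xi))\,\zeta_\xi\,\mu_{\theta(\xi)}\,d\xi .$$
By Proposition 7 and $|c|\lesssim L^{-d}$, the left side of (13) equals $-\mathbb E\tilde\mu(PY-Y)+o(1)$. Write $\tilde\mu(PY-Y)=\mathrm I+\mathrm{II}$, where
$$\mathrm I=\int V\rho(\theta)\,F_{\theta(\xi)}(\zeta_\xi\,dY)\,d\xi,\qquad \mathrm{II}=\int V\rho(\theta)\,\mu_{\theta(\xi)}\big(\zeta_\xi\,(P-P_{\theta(\xi)})Y\big)\,d\xi .$$

*Step 1: the term I.* Put $v_s=\zeta*(V1_{\{\theta\ge s\}})$. Then $|v_s|\lesssim1$, and $dv_s$ is $O(\ell_z(s))$-tame near $z$, where
$$\ell_z(s)=L^{-1}+1_{\{|s-\theta(z)|\le C/L\}},\qquad\int_{s_0}^{s_1}\ell_z(s)\,ds\lesssim L^{-1}.$$

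The process $s\mapsto F_s$ changes only when a point is added. Write $\rho(\theta(\xi))F_{\theta(\xi)}$ as its value at $s_0$ plus its increments, and apply the Mecke formula. This gives
$$\mathbb E\,\mathrm I=\rho(s_0)\,\mathbb EF_{s_0}(v_{s_0}dY)+\int_{s_0}^{s_1}\mathbb E\big(\rho'(s)F_s+\rho(s)\mathcal AF_s\big)(v_s\,dY)\,ds+\mathcal E,\tag{15}$$
where
$$\mathcal E=\int_{s_0}^{s_1}\rho(s)\,\lambda\int_{\{\theta\ge s\}}\mathbb E\,D_yF_s(v_s\,dD_yY)\,dy\,ds .$$

We show that $\mathcal E\to0$. On $\mathcal G$ we have $D_yY=\chi^{+y}D_yu+uD_y\chi$, and outside $\mathcal G$ we have $D_yY=0$.

Split $(D_yu)^\sharp=A_y+B_y$, where $A_y$ keeps the values larger than $L^{1-d}/k$. The weak $\ell^m$ bound of Lemma 4 gives
$$\|A_y\|_1\lesssim\frac{L\,U(y)^m}k,\qquad\|B_y\|_2^2\lesssim\frac{L^{2-d}\,U(y)^m}{k^2}.$$
Apply (4) and (9) to $D_yF_s$. Use the first bound of (9) for $A_y$, and the second, with Cauchy–Schwarz, for $B_y$ and $D_y\chi$. Integrating $\ell_z(s)$ yields
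$$|\mathcal E|\lesssim\frac1L\,\mathbb E\sum_z\Big[\int A_y(z)\,dy+\Big(\int B_y(z)^2dy\Big)^{1/2}+\sqrt{\beta/k}\;U(z)\Big]+o(1).$$
The right side is $O(k^{-1}\log L+\sqrt{\beta/k})+o(1)$, which tends to zero.

In the other terms of (15) we may replace $F_s$ by $\bar F_s$ and $\mathcal AF_s$ by $\partial_s\bar F_s$. Indeed, by the tame version of (4), the error has the form (14) with
$$b_z=a'_z(F_{s_0}-\bar F_{s_0})+L\int\ell_z(s)\big[a'_z(F_s-\bar F_s)+a'_z(\mathcal AF_s-\partial_s\bar F_s)\big]ds .$$
These variables tend to zero in $L^q$ by Proposition 9. Integrating back in $s$, we obtain
$$\mathbb E\,\mathrm I=\mathbb E\iint V(\xi)\rho(\theta(\xi))\zeta_\xi(x)\,\big(K_{\theta(\xi)}Y-Y\big)(x)\,dx\,d\xi+o(1).\tag{16}$$

*Step 2: the term II.* Fix $\xi$ and put $s=\theta(\xi)$. Interpolate by $\vartheta_\sigma=s+\sigma(\theta-s)$, $0\le\sigma\le1$. Each point with mark between $s$ and $\theta(y)$ enters or leaves exactly once. The Mecke formula gives
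$$\mathbb E\,\mu_s\big(\zeta_\xi(P-P_s)Y\big)=\int_0^1\lambda\int(\theta(y)-s)\,\mathbb E\,\hat\mu_s\big(\zeta_\xi\,(D_yP^{\omega[\vartheta_\sigma]})\hat Y\big)\,dy\,d\sigma .$$
Here hats indicate that the marked point $(y,\vartheta_\sigma(y))$ has been inserted.

On regular configurations only $y$ near $\xi$ contribute, and there $|\theta(y)-s|\lesssim1/L$. We make three replacements.

1. Replace $\hat Y$ by $Y$. By Lemmas 4 and 6, the local oscillation of $\hat Y-Y$ is $O(\beta U(\xi))$.
2. Replace $\hat\mu_s$ by the measure $e$ of $\omega[\vartheta_\sigma]$. By (10), their local total variation distance tends to zero in $L^q$, since the two clouds differ locally in an expected fraction $O(1/L)$ of their points.
3. Apply Lemma 8 with $\varphi$ proportional to $L(\theta-s)$ near $\xi$, and $f=\zeta_\xi\,dY$.

After integration in $\xi$, each error is $o(1)$ by (14). Together with (16), this gives
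$$\mathbb E(\mathrm I+\mathrm{II})=\mathbb E\iint V(\xi)\rho(\theta(\xi))\zeta_\xi(x)\,\mathcal B_{\theta(\xi)}(x)\,dx\,d\xi+o(1),$$
where
$$\mathcal B_s(x)=K_sY(x)-Y(x)+\int\frac{\theta(y)-s}s\big(Y(y)-K_s^\partial Y(x)\big)K_s(x,dy).$$

*Step 3: the nonlocal operator.* Split $\theta(y)-s=(\theta(x)-s)+(\theta(y)-\theta(x))$.

The first part contributes $(\theta(x)-s)\partial_sK_sY$. By tameness, it changes $K_sY$ into $KY$ with error $o(U/L)$.

The second part has $K_s$-average $O(L^{-2})$. In it we may therefore replace $K_s^\partial Y(x)$ by $Y(x)$, and then $s$ by $\theta(x)$, with error $O(U/L^2)$. Thus
$$\mathcal B_s(x)=\int\frac{\theta(y)}{\theta(x)}\big(Y(y)-Y(x)\big)K(x,dy)+o(U(x)/L).$$

Since $\zeta$ is even, $\zeta*(V\rho(\theta))=V\rho(\theta)+O(L^{-2})$. With $w=V\rho(\theta)/\theta$, we conclude that
$$\mathbb E(\mathrm I+\mathrm{II})=\mathbb E\int Y\,\big(\theta\,K^{\mathsf T}w-w\,K\theta\big)+o(1),$$
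where $K^{\mathsf T}$ is the adjoint of $K$ in $L^2(dx)$.

Write $r=r_{\theta(x)}$. For $|b|\le1$, the push-forward of $w\,dx$ under $x\mapsto x+r(x)b$ has density $w/(1+b\cdot\nabla r)$, evaluated at the preimage. By Taylor's formula, this density is
$$w-b\cdot\nabla(rw)+\tfrac12(b\cdot\nabla)^2(r^2w)+o(L^{-2}).$$
Averaging over $b\in B_1$, and expanding $K\theta$ directly, gives
$$K^{\mathsf T}w=w+\frac{\Delta(r^2w)}{2(d+2)}+o(L^{-2}),\qquad K\theta=\theta+\frac{r^2\Delta\theta}{2(d+2)}+o(L^{-2}).$$
Finally, $r^2w=r_1^2V\theta/Z_\tau$ and $\theta\Delta(V\theta)-V\theta\Delta\theta=\operatorname{div}(\theta^2\nabla V)$. Since $\int|Y|\lesssim L^2$, this proves (13). ∎

## 8. Proofs of the theorems

### Proof of Theorem 1

Taking $V=1$ in (13) gives
$$\mathbb E\Big[\chi\Big(\mu(\psi)-\int\psi\rho(\theta)\Big)\Big]=o(1).$$
Suppose $\mathbb E\chi\ge\frac12$. Lemma 6 then gives $\mu(\psi)=\int\psi\rho(\theta)+o(1)$ w.o.p. for every mass observable. In particular $\chi=1$ w.o.p., so $\mathbb E\chi\ge\frac34$ for large $n$, uniformly in $\tau$.

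At $\tau=0$, Proposition 7 gives $\mathbb E\chi\ge\frac34$. For fixed $n$, the list defining $\chi$ is continuous in $\tau$, and the law of $\omega$ is continuous in total variation. Hence $\mathbb E\chi\ge\frac34$ at $\tau=1$.

So (10) holds at $\tau=1$ with $\bar\rho=\rho(\theta)$. Condition on $|\omega|=n$ and use $n\pi_n(y)=\lambda\mu(\{y\})$. ∎

### Proof of Theorem 2

Take $\tau=1$ and $f\in C^1(\mathbb T^d)$. By a partition of unity, $\psi=L^{-d}f(\cdot/L)$ is a combination of mass observables whose coefficients have bounded absolute sum. So (13) holds for $\psi$.

The function $\operatorname{div}(\theta^2\nabla V)$ has mean zero and size $O(L^{-2})$. By (3) and Lemma 4, the functional $\int u\operatorname{div}(\theta^2\nabla V)$ satisfies the hypotheses on $X$ in Lemma 6. The left side of (13) concentrates by Theorem 1. Hence (13) holds w.o.p. without the expectations and without $\chi$.

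Put $\phi_n(\xi)=\frac{r_1^2}{2(d+2)}L^{d-2}u(L\xi)$ and $d\varrho=Z^{-1}p^{2+2/d}d\xi$. Since $r_1=L\varepsilon_n$, on the sample we have
$$\mathfrak L_n\phi_n=f-\pi_n(f),\qquad\pi_n(\phi_n)=0 .$$
By the preceding paragraph and the Borel–Cantelli lemma, almost surely
$$\int\phi_n\,\mathfrak LV_0\,d\varrho\to\int V_0\,\big(f-\varrho(f)\big)\,d\varrho\tag{17}$$
for all $f,V_0$ in countable dense subsets of $C^1$ and $C^2$.

Define a finite-rank operator $\mathfrak G_n$ on $L^2(\mathbb T^d)$ in three steps:

1. average over the transport cells, and subtract the $\pi_n$-mean;
2. invert $\mathfrak L_n$ on functions of $\pi_n$-mean zero;
3. extend the result by the transport map.

Its nonzero eigenvalues are the reciprocals of those of $\mathfrak L_n$, with the same algebraic multiplicities. Let $\mathfrak G$ be the corresponding inverse of $\mathfrak L$.

Let $\phi=\mathfrak G_nf$, where now $f\in L^2$. The energy identity and the Poincaré inequality give
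$$L^2\sum_{x,y}\pi_n(x)W_n(x,y)|\phi(y)-\phi(x)|^2\lesssim\|f\|_{L^2}^2 .$$
Interpolate the averages of $\phi$ over the rescaled unit cubes. This shows that $\phi$ is within $O(\|f\|_{L^2}/L)$, in $L^2$, of a function of $H^1$ norm $O(\|f\|_{L^2})$. So the family $(\mathfrak G_n)$ is collectively compact: the union of the images of the unit ball is precompact.

For $f\in C^1$, Lemma 3(a) and the boundedness of $\mathfrak G_n$ give $\|\mathfrak G_nf-\phi_n\|_{L^1}\to0$. By Theorem 1, every limit point of $\mathfrak G_nf$ has $\varrho$-mean zero. For $f$ in the countable dense set, (17) then identifies the limit as $\mathfrak Gf$. Hence $\mathfrak G_n\to\mathfrak G$ strongly, almost surely.

We now use the spectral approximation theorem for collectively compact, strongly convergent sequences [An]. Each nonzero eigenvalue of the limit attracts exactly its algebraic multiplicity of eigenvalues, and there are no other nonzero accumulation points. Taking reciprocals proves the theorem. ∎

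### Proof of Theorem 3

We use the same scaling, so now $L^d=n^{1-o(1)}$. W.o.p. every ball of radius $\sqrt L$ contains more than $k$ points, so all edges have length $o(L)$.

A stationary distribution satisfies $\pi(y)=k^{-1}\sum_{x\to y}\pi(x)$. The bound in Theorem 1 would therefore force every in-degree to be at least $(1-C\delta-o(1))k$. It suffices to find, w.o.p., a vertex of in-degree at most $(1-\delta_1)k$ for some fixed $\delta_1>0$.

Choose $n^{1-o(1)}$ disjoint balls $B(z,3r)$, where $r=r_{\theta(z)}$. In one of them, multiply the intensity by $1+\alpha$ on the annulus $r<|x-z|<2r$. Under this tilted law, a ball of radius $r$ with $z$ on its boundary has expected count at least $(1+c\alpha)k$.

For small $\delta_1=\delta_1(\alpha)$, the law of large numbers shows that the following event $E_z$ has tilted probability $1-o(1)$. There is a sample point $y$ within $o(1)$ of $z$ such that

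* $B(y,(1-\delta_1)r)$ contains at most $(1-\delta_1)k$ points;
* every open ball of radius $(1-\delta_1)r$ with $y$ on its boundary contains more than $k$ points.

If $|x-y|\ge(1-\delta_1)r$, then $B(x,|x-y|)$ contains a ball of the second kind. So $y$ is not one of the $k$ nearest neighbours of $x$. On $E_z$, the in-degree of $y$ is therefore at most $(1-\delta_1)k$.

The tilted law has relative entropy $O(\alpha^2k)$ with respect to the original law. The entropy inequality gives $\mathbb P(E_z)\ge ce^{-C\alpha^2k}$. Since $k=O(\log n)$, this is at least $n^{-1/2}$ for small fixed $\alpha$. The events $E_z$ are independent, so w.o.p. one of them occurs. ∎

## References

* [ABP] Á. Arroyo, P. Blanc, M. Parviainen, *Krylov–Safonov theory for Pucci-type extremal inequalities on random data clouds*, arXiv preprint, 2024.
* [An] P. M. Anselone, *Collectively Compact Operator Approximation Theory and Applications to Integral Equations*, Prentice-Hall, 1971.
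* [AV] S. Armstrong, R. Venkatraman, *Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds*, arXiv:2312.08149.
* [B+] P. Bénilan, L. Boccardo, T. Gallouët, R. Gariepy, M. Pierre, J. L. Vázquez, *An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations*, Ann. Scuola Norm. Sup. Pisa 22 (1995).
* [BBLM] S. Boucheron, O. Bousquet, G. Lugosi, P. Massart, *Moment inequalities for functions of independent random variables*, Ann. Probab. 33 (2005).
* [BK] J. Bricmont, A. Kupiainen, *Random walks in asymmetric random environments*, Comm. Math. Phys. 142 (1991).
* [CG] J. Calder, N. García Trillos, *Improved spectral convergence rates for graph Laplacians on ε-graphs and k-NN graphs*, Appl. Comput. Harmon. Anal. 60 (2022).
* [GNT] H. Guérin, D.-T. Nguyen, V.-C. Tran, *Strong uniform convergence of Laplacians of random geometric and directed kNN graphs on compact manifolds*, arXiv:2212.10287.
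* [GO] A. Gloria, F. Otto, *An optimal variance estimate in stochastic homogenization of discrete elliptic equations*, Ann. Probab. 39 (2011).
* [HSJ] T. Hashimoto, Y. Sun, T. Jaakkola, *Metric recovery from directed unweighted graphs*, AISTATS 2015, arXiv:1411.5720.
* [LP] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
* [SZ] A.-S. Sznitman, O. Zeitouni, *An invariance principle for isotropic diffusions in random environment*, Invent. Math. 164 (2006).
* [THJ] D. Ting, L. Huang, M. Jordan, *An analysis of the convergence of graph Laplacians*, arXiv:1101.5435.
* [vLA] U. von Luxburg, M. Alamgir, *Density estimation from unweighted k-nearest neighbor graphs: a roadmap*, NIPS 2013.
* [Wu] L. Wu, *A new modified logarithmic Sobolev inequality for Poisson point processes and several applications*, Probab. Theory Related Fields 118 (2000).
* [YCO] A. Yuan, J. Calder, B. Osting, *A continuum limit for the PageRank algorithm*, arXiv:2001.08973.
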